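\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{{\rm\,d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{{\rm e}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}

\begin{document}
\baselineskip=13pt
\title{Continuity of blowup in the parabolic-elliptic limit\\ of the Keller--Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Biler, Boritchev and Brandolese conjectured that blowup in the doubly parabolic Keller--Segel system is continuous as the parameter $\tau$ in the equation for the chemoattractant tends to zero. We prove this in the plane for all smooth, rapidly decaying, nonnegative densities, with no assumption of symmetry or on the type of the singularity. The lifespan converges to that of the parabolic-elliptic system, and so does the density at the blowup time, as a measure. In dimensions $d\ge3$ we prove the convergence of the lifespan for radial data, except for at most countably many multiples of any given datum.
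\end{abstract}

\section{Introduction and main results}

We compare two models of chemotaxis in $\R^d$, $d\ge2$. The first one is the doubly parabolic Keller--Segel system with a parameter $\tau>0$,
\begin{equation}
\left\{
\begin{aligned}
&u_t =\Delta u-\nabla\cdot(u\nabla \varphi),\\
&\tau \varphi_t=\Delta \varphi+u,\\
&u(0)=u_0,\ \  \varphi(0)=\varphi_0,
\end{aligned}
\right.
\qquad x\in\R^d,\ t>0.
\tag{PP}
\end{equation}
The second one is its parabolic-elliptic counterpart, corresponding to $\tau=0$,
\begin{equation}
\left\{
\begin{aligned}
&U_t =\Delta U-\nabla\cdot(U\nabla K*U),\\
&U(0)=u_0,
\end{aligned}
\right.
\qquad x\in\R^d,\ t>0,
\tag{PE}
\end{equation}
where $K$ is the fundamental solution of $-\Delta$. Throughout, the data satisfy
\begin{equation}
0\le u_0\in\mathscr S(\R^d),\quad M:=\int u_0>0,\qquad
\nabla\varphi_0\in\bigcap_{k\ge0}W^{k,2d},\quad \Delta\varphi_0\in L^2 .
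\tag{H}
\end{equation}
Both usual choices, $\varphi_0=0$ and $\varphi_0=K*u_0$, are allowed. Each problem has a unique maximal classical solution. Its density has mass $M$, belongs to $\mathscr S(\R^d)$ and is positive for $t>0$. We denote the lifespans by $T_\tau$ and $T_0$. A lifespan is finite only if the density becomes unbounded.

In \cite[Sec.~1]{BBB2}, a sequel to \cite{BBB1}, Biler, Boritchev and Brandolese single out as unproved the conjecture that blowup is continuous as $\tau\to0$. They state it informally, and we take it to mean
\begin{equation}\label{conj}
\lim_{\tau\to0}T_\tau=T_0 .
\end{equation}
This is the property that justifies using {\rm(PE)} to predict the collapse described by {\rm(PP)}.

The convergence of {\rm(PP)} to {\rm(PE)} is known for small solutions and on intervals where $U$ is regular, see \cite{Rac,BB,Lem,KO}. Results of that kind give $\liminf T_\tau\ge T_0$. The opposite inequality is a blowup theorem for {\rm(PP)}, and it has to apply next to \emph{every} singular solution of {\rm(PE)}. Finite time blowup for {\rm(PP)} is obtained in \cite{HV,Sch,Miz} for $d=2$ and in \cite{Wi1,Wi2,LZ} for $d\ge3$. Those papers deal with radial solutions that are specially prepared or have low free energy, and they do not give \eqref{conj}. One difficulty is that the mass collapsing at time $T_0$ in the plane can be exactly the critical mass $8\pi$. It is then conceivable that a small perturbation lets the peak spread out again.

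In Sec.~3 we prove that \eqref{conj} \emph{holds in the plane for all data satisfying {\rm(H)}}, and that the densities at the blowup times converge as measures (Theorem~\ref{th:2}). No description of the singularity of $U$ is used. Thus the theorem covers, for instance, blowup at several points \cite{BDPM} and collisions of peaks \cite{CGMN}. In Sec.~4 we prove, for $d\ge3$ and radial data, that
\[
T_0(u_0)\le\liminf_{\tau\to0}T_\tau\le\limsup_{\tau\to0}T_\tau\le\inf_{0<A<1}T_0(Au_0)
\]
(Theorem~\ref{th:d}). Hence \eqref{conj} holds whenever the lifespan for {\rm(PE)} is itself continuous in the amplitude, and this can fail for at most countably many multiples of $u_0$.

Both proofs have two parts. First, a solution of {\rm(PP)} that survives past a given time must have dissipated a bounded amount of free energy, uniformly in $\tau$. Second, the limit of such solutions would be a continuation of $U$ of a kind that cannot exist. The idea of bounding the free energy by a sublinear function of its dissipation is due to Winkler \cite{Wi1}; logarithmic bounds for radial solutions of a related system appear in \cite{MLL}. Without symmetry our bound involves the entropy as well. To control the entropy we prove a pointwise lower bound for $u$, by the entropy and moment method of Nash \cite{Na}. We also use the symmetrization of \cite{SS}, the local moments of \cite{BCKZ,BKZ} and, for $d\ge3$, a concave change of unknown modelled on \cite{BC,BCMR}. The persistence of point masses is a known feature of the measure solutions of \cite{DS}; Lemma~\ref{lem:atom} is a version of it that includes the critical mass.

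We do not settle \eqref{conj} for nonradial data in dimensions $d\ge3$, nor at the exceptional amplitudes. The analogous conjecture for the toy model of \cite{BBB2} is not treated here.

\subsection*{Notation}

We work with $0<\tau\le1$ and on a fixed bounded time interval $[0,T]$. The constants $C,c>0$, and the one implicit in $X\lesssim X'$, may depend on $d$, $T$ and the data, but never on $\tau$ or $t$. We write $u_\tau$ for $u$ when $\tau$ has to be displayed. The $L^p$ norm is $\|\cdot\|_p$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $B_r(x)$ is a ball, with $B_r=B_r(0)$. Narrow convergence of measures is convergence against bounded continuous functions; it is metrized by duality with bounded Lipschitz functions.

\section{Estimates uniform in $\tau$}

This section contains the facts that hold in every dimension.

\subsection{Convergence before the blowup time}

The second equation of {\rm(PP)} gives
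\begin{equation}\label{gradphi}
\nabla\varphi(t)=\e^{t\Delta/\tau}\nabla\varphi_0+\mathcal B_\tau u(t),\qquad
\mathcal B_\tau g(t):=\int_0^{t/\tau}\nabla \e^{\sigma\Delta}g(t-\tau\sigma)\dd\sigma ,
\end{equation}
whereas $\nabla K*g=\int_0^\infty\nabla\e^{\sigma\Delta}g\dd\sigma$. From the first equation, for $q>d$,
\begin{equation}\label{cont}
\|u(t)\|_\infty\le\|u_0\|_\infty+C\int_0^t(t-s)^{-\frac12-\frac d{2q}}\|\nabla\varphi(s)\|_q\|u(s)\|_\infty\dd s ,
\end{equation}
and the same holds for {\rm(PE)}. So there is no blowup as long as the drift is bounded in $L^q$. The next lemma is standard.

\begin{lemma}\label{lem:conv}
Let $T<T_0$. Then $T_\tau>T$ for small $\tau$, $u_\tau\to U$ in $C([0,T];L^1\cap L^\infty)$, and $\nabla\varphi_\tau$ is bounded on $\R^d\times[0,T]$ uniformly in $\tau$.
\end{lemma}

\begin{proof}
Put $X=L^1\cap L^\infty$. Since $\|\nabla\e^{\sigma\Delta}g\|_\infty\lesssim\min(\sigma^{-1/2},\sigma^{-3/2})\|g\|_X$, we have $\|\mathcal B_\tau g(t)\|_\infty\lesssim\sup_{s\le t}\|g(s)\|_X$. By dominated convergence,
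\[
\epsilon_\tau(t):=\|\e^{t\Delta/\tau}\nabla\varphi_0+\mathcal B_\tau U(t)-\nabla K*U(t)\|_\infty
\]
tends to $0$ for each $t>0$, and it is bounded. As long as $z(t):=\sup_{s\le t}\|u_\tau(s)-U(s)\|_X\le1$, Duhamel's formula gives
\[
\|u_\tau(t)-U(t)\|_X\lesssim\int_0^t(t-s)^{-1/2}\bigl(z(s)+\epsilon_\tau(s)\bigr)\dd s .
\]
Hence $z(t)^3\lesssim\int_0^t(z^3+\epsilon_\tau^3)$, and Gronwall's lemma concludes the proof.
\end{proof}

\subsection{The free energy}

The distance between the two systems is measured by
\[
f:=\tau\varphi_t=\Delta\varphi+u,\qquad \Xi:=\nabla\varphi-\nabla K*u .
\]
For $d=2$ the usual free energy is not bounded as $\tau\to0$, so we remove a smooth part of $\varphi$. Write $\varphi=\varphi^0+\phi$, where
\[
\tau\varphi^0_t=\Delta\varphi^0+u_0,\quad\varphi^0(0)=\varphi_0,\qquad
\tau\phi_t=\Delta\phi+u-u_0,\quad\phi(0)=0 .
\]
Then $\|\nabla\varphi^0\|_\infty\lesssim1$. We define the dissipation, its primitive and the entropy by
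\[
D=\int u|\nabla(\log u-\varphi)|^2+\tau\|\phi_t\|_2^2,\qquad Y(t)=2+\int_0^tD,\qquad \E=\int u\log_+u .
\]
Since $f=\tau\phi_t+\e^{t\Delta/\tau}(\Delta\varphi_0+u_0)$, we have
\begin{equation}\label{fD}
\|f\|_2^2\lesssim1+\tau D,\qquad\text{and}\quad
\int_0^T\|f\|_2^2\to0\ \text{ as $\tau\to0$ if $Y(T)$ stays bounded.}
\end{equation}
For a Lipschitz function $\zeta$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{lip}
\Bigl|\ddt\int\zeta u\Bigr|\le\|\nabla\zeta\|_\infty\sqrt{MD}.
\end{equation}
In particular $\int\langle x\rangle u\lesssim\sqrt Y$, and by Jensen's inequality
\begin{equation}\label{logmom}
\int u\log\langle x\rangle\lesssim\log Y .
\end{equation}

\begin{remark}\label{rem:comp}
Suppose that $\tau_n\to0$, $T_{\tau_n}>T$ and $Y_{\tau_n}(T)$ is bounded. By \eqref{lip} and \eqref{logmom}, the $u_{\tau_n}$ are equicontinuous and tight. So a subsequence converges narrowly, uniformly on $[0,T]$, to a continuous curve of measures. By Lemma~\ref{lem:conv} this curve equals $U$ before the time $T_0$.
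\end{remark}

\begin{lemma}\label{lem:energy}
We have $Y+2\E\le\|u-u_0\|_{\dot H^{-1}}^2+C\log Y$.
\end{lemma}

\begin{proof}
Let $\mathcal F=\int u\log u-\int(u-u_0)\phi+\frac12\int|\nabla\phi|^2$. Then
\[
\ddt\mathcal F=-D-\int u\nabla(\log u-\varphi)\cdot\nabla\varphi^0\le-\tfrac12D+C ,
\]
so $Y+2\mathcal F\le C$. On the other hand, $\mathcal F\ge\int u\log u-\frac12\|u-u_0\|_{\dot H^{-1}}^2$. Finally, $-u\log u\le(d+1)u\log\langle x\rangle+\langle x\rangle^{-d-1}$, so \eqref{logmom} gives $\int u\log u\ge\E-C\log Y$.
\end{proof}

\section{Continuity of blowup in the plane}

Here $d=2$ and $K(x)=-\frac1{2\pi}\log|x|$. Our main result is the following.

\begin{theorem}\label{th:2}
Let $d=2$ and let $(u_0,\varphi_0)$ satisfy {\rm(H)}. Then $T_\tau\to T_0$ as $\tau\to0$. If $T_0<\infty$, then $U(t)$ and, for small $\tau$, $u_\tau(t)$ have narrow limits $U(T_0)$ and $u_\tau(T_\tau)$ at their blowup times, and
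\[
u_\tau(T_\tau)\to U(T_0)\quad\text{narrowly as }\tau\to0 .
\]
\end{theorem}

\begin{remark}
For {\rm(PE)} one has $\ddt\int|x|^2U=-M(M-8\pi)/2\pi$. So every datum with $M>8\pi$ blows up under {\rm(PP)} for all small $\tau$, and
\[
\lim_{\tau\to0}T_\tau\le\frac{2\pi}{M(M-8\pi)}\int|x|^2u_0 .
\]
\end{remark}

If $T_0=\infty$, the theorem follows from Lemma~\ref{lem:conv}. In the rest of the section, $T_0<\infty$ and $T=2T_0$.

\subsection{A local moment}

Let $h(x)=(1-|x|^2)_+^2$. For $0\le v\in L^1$ with mass $M$ we put
\[
\V[v]=\int v\,\Delta h+\frac1{4\pi}\iint k(x,y)v(x)v(y),\qquad
k(x,y)=-\frac{(\nabla h(x)-\nabla h(y))\cdot(x-y)}{|x-y|^2}.
\]
Both $\Delta h$ and $k$ are bounded. Set $h_{\xi,r}(x)=h((x-\xi)/r)$ and $u_{\xi,r}(x)=r^2u(\xi+rx)$. After an integration by parts and a symmetrization,
\begin{equation}\label{virial}
\V[u_{\xi,r}]=-r^2\int\nabla h_{\xi,r}\cdot(\nabla u-u\nabla K*u).
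\end{equation}

\begin{lemma}\label{lem:moment}
Let $m=\int_{B_1}v$ and $S=\int hv$.
\begin{itemize}
\item[(i)] We have $\V[v]\ge m(m-8\pi)/\pi-C\int\min(|x|,|x|^{-1})\,v$.
\item[(ii)] If $\int v\nabla h=0$, $S\ge4\pi$ and $\int\min(|x|^2,|x|^{-2})\,v\le2\pi$, then $\V[v]\ge S(S-8\pi)/\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
In $B_1$ we have $\nabla h=-4(1-|x|^2)x$ and $\Delta h=-8+16|x|^2$. For $x,y\in B_1$,
\[
k=4-2|x|^2-2|y|^2-2\frac{((x+y)\cdot(x-y))^2}{|x-y|^2}\ge4-4|x|^2-4|y|^2-4x\cdot y .
\]
For $|x|<1\le|y|$ we have
\[
\Bigl|\frac{x-y}{|x-y|^2}+\frac y{|y|^2}\Bigr|=\frac{|x|}{|x-y|\,|y|}\le\frac{|x|}{(1-|x|)|y|^2},
\]
and therefore $k\ge-4(1-|x|^2)\,x\cdot y/|y|^2-8|x|^2/|y|^2$. Introduce
\[
V=\int_{B_1}|x|^2v,\quad p=\int_{B_1}xv,\quad q=\int_{B_1}(1-|x|^2)xv,\quad
W=\int_{B_1^c}\frac v{|y|^2},\quad z=\int_{B_1^c}\frac{y\,v}{|y|^2}.
\]
Adding up the contributions, we find
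\[
\V[v]\ge\frac{(m-V)(m-V-8\pi)}\pi+8V-\frac{V^2+|p|^2+4VW+2q\cdot z}\pi .
\]
Each of $V,|p|,|q|,W,|z|$ is at most $\int\min(|x|,|x|^{-1})v\le M$. This gives (i). In case (ii) we have $q=0$, hence $|p|\le V$. Since $V+W\le2\pi$, the last fraction is at most $8V$. It remains to note that $m-V\ge S\ge4\pi$.
\end{proof}

\subsection{Entropy and interaction energy}

Let $m(x,r)=\int_{B_r(x)}u$. The short range part of the interaction energy is
\[
\Pc=\iint\log_+\frac1{|x-y|}\,u(x)u(y)=\int u(x)\int_0^1m(x,r)\frac{\dd r}r\dd x .
\]
For $\Gamma>0$, let $\Pc_\Gamma$ be the last integral with $\min(m(x,r),\Gamma)$ in place of $m(x,r)$.

\begin{lemma}\label{lem:hls}
For any bounded density of mass $M$ we have $\Pc_\Gamma\le\frac\Gamma2\E+C_\Gamma\log(2+\E)$. In particular, $\|u\|_{H^{-1}}^2\lesssim1+\Pc\lesssim1+\E$.
\end{lemma}

\begin{proof}
Let $u^*$ be the Hardy--Littlewood maximal function of $u$. From $m(x,r)\le\pi r^2u^*(x)$ we get
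\[
\int_0^1\min(m(x,r),\Gamma)\frac{\dd r}r\le\frac\Gamma2\log_+u^*(x)+C_\Gamma .
\]
By Jensen's inequality and the classical bound $\int_{\{u^*>1\}}u^*\lesssim M+\E$,
\[
\int u\log_+u^*\le\E+\int_{\{u^*>1\}}u\log\frac{u^*}u\le\E+C\log(2+\E).
\]
For the last assertion, take $\Gamma=M$ and recall that the kernel of $(1-\Delta)^{-1}$ is bounded by $C(1+\log_+(1/|x|))$.
\end{proof}

\begin{lemma}\label{lem:Xi}
We can write $\Xi=\Xi_1+\Xi_2$ with $\|\Xi_1\|_\infty\lesssim\|f\|_2^{1/2}$ and $\|\Xi_2\|_{H^1}\lesssim\|f\|_2$. Consequently,
\begin{equation}\label{uXi}
\int u|\Xi|\lesssim\|f\|_2^{1/2}+\|f\|_2\sqrt{1+\E}.
\end{equation}
\end{lemma}

\begin{proof}
The field $\Xi\in L^4$ is a gradient with divergence $f$, so $\|\nabla\Xi\|_2=\|f\|_2$. Take $\Xi_1=\e^\Delta\Xi$. Then $\|\Xi_2\|_{H^1}+\|\nabla\Xi_1\|_4\lesssim\|f\|_2$. By \eqref{gradphi}, $\|\Xi_1\|_4\lesssim\|\nabla\varphi_0\|_4+M\int_0^\infty(1+\sigma)^{-5/4}\dd\sigma$. Now use $\|\Xi_1\|_\infty^2\lesssim\|\Xi_1\|_4\|\nabla\Xi_1\|_4$. Inequality \eqref{uXi} follows from $\int u|\Xi_2|\le\|u\|_{H^{-1}}\|\Xi_2\|_{H^1}$.
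\end{proof}

\begin{lemma}\label{lem:log}
Solutions of {\rm(PP)} satisfy
\begin{align}
\tfrac14Y+\E&\le\Pc/4\pi+C,\label{YEP}\\
Y&\lesssim\log(2+\E+D).\label{Ylog}
\end{align}
\end{lemma}

\begin{proof}
As $u-u_0$ has zero mean, $\|u-u_0\|^2_{\dot H^{-1}}=\int(u-u_0)\,K*(u-u_0)$. By \eqref{logmom}, this is at most $\Pc/2\pi+C\log Y$. So \eqref{YEP} follows from Lemma~\ref{lem:energy}.

Let $j=\|\nabla u-u\nabla K*u\|_1$. By \eqref{fD} and \eqref{uXi},
\[
j\le\sqrt{MD}+\int u|\Xi|\lesssim1+\E+D .
\]
Identity \eqref{virial} and Lemma~\ref{lem:moment}(i) give, for all $x$ and $r$,
\[
(m(x,r)-8\pi)_+\lesssim rj+\int\min\Bigl(\frac{|y-x|}r,\frac r{|y-x|}\Bigr)u(y)\dd y .
\]
The integral of the last term over $(0,\infty)$ with respect to ${\rm d}r/r$ equals $2M$. We use this bound for $r<(2+j)^{-1}$, and $m\le M$ for larger $r$. The result is
\[
\int_0^1(m(x,r)-8\pi)_+\frac{\dd r}r\lesssim\log(2+j).
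\]
Together with Lemma~\ref{lem:hls} for $\Gamma=8\pi$, this gives $\Pc\le4\pi\E+C\log(2+\E+D)$. The linear terms in $\E$ now cancel in \eqref{YEP}, and we obtain \eqref{Ylog}.
\end{proof}

To remove $\E$ from \eqref{Ylog}, we show that a thin peak surrounded by a positive density produces a large dissipation.

\begin{lemma}\label{lem:ent}
Let $R\ge2$ and $0<\kappa\le1$. Suppose that, at some time, $\int_{|x|\ge R-1}u\le1$ and $u\ge\kappa$ in $B_{2R}$. Then, at that time, $\E\lesssim R^4(1+D)/\kappa$.
\end{lemma}

\begin{proof}
Let $K_+=\max(K,0)$ and $\omega=\log u-K_+*u$. We have
\[
\nabla\omega=\nabla(\log u-\varphi)+\Xi+\nabla(K-K_+)*u ,
\]
and the last term is bounded. By Lemma~\ref{lem:Xi}, $\|\nabla\omega\|_{L^2(B_{2R})}\lesssim R\sqrt{(1+D)/\kappa}$. The mean of $\log u$ over $B_{2R}$ lies between $\log\kappa$ and $\log_+M$, and $\|K_+*u\|_1\lesssim1$. Let $0\le\chi\le1$ be a cutoff equal to $1$ in $B_R$ and supported in $B_{2R}$, with $|\nabla\chi|\le1$. Poincar\'e's inequality gives
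\[
\|\chi\omega\|_{H^1}\lesssim R^2\sqrt{(1+D)/\kappa}.
\]
By \eqref{YEP}, $\int u\,K_+*u=\Pc/2\pi\ge2\E-C$. For $|x|\ge R$ and $r\le1$ we have $m(x,r)\le1$, so $\int(1-\chi)u\,K_+*u\le\Pc_1/2\pi$. Therefore, by Lemma~\ref{lem:hls},
\begin{align*}
\E\ge\int\chi u\log u&=\int\chi u\,K_+*u+\int u\chi\omega\\
&\ge\Bigl(2-\frac1{4\pi}\Bigr)\E-C\log(2+\E)-C\sqrt{1+\E}\,\|\chi\omega\|_{H^1}.
\end{align*}
It follows that $\E\lesssim1+\|\chi\omega\|_{H^1}^2$.
\end{proof}

\subsection{A lower bound for the density}

We measure the recent dissipation by the one-sided maximal function
\[
N(t)=2+\sup_{0<s\le t}\frac1s\int_{t-s}^tD .
\]
We have $D\le N$ almost everywhere. The rising sun lemma gives
\begin{equation}\label{weak}
\bigl|\{t<t_1\colon N(t)>2+\Lambda\}\bigr|\le\Lambda^{-1}\sup_{t<t_1}Y(t)\qquad(\Lambda>0).
\end{equation}

\begin{lemma}\label{lem:lower}
For small $\tau$, for $t<T_\tau$ with $|t-T_0|\le T_0/4$, and for all $x\in\R^2$,
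\[
-\log u(x,t)\lesssim|x|^2+\tau Y(t)+\log N(t).
\]
\end{lemma}

\begin{proof}
Let $t_0=T_0/2$. On $[0,t_0]$ the drift is bounded uniformly in $\tau$, by Lemma~\ref{lem:conv}. Aronson's Gaussian lower bound for the fundamental solution \cite{Ar} thus gives $\log u(y,t_0)\ge-C\langle y\rangle^2$.

Put $\sigma=t-t_0$. For $0\le s\le\sigma$, let $\rho$ solve
\[
\rho_s=\Delta\rho+\nabla\cdot(\rho\nabla\varphi(t-s)),
\]
where $\rho(0)$ is any smooth probability density supported in $B_1(x)$. Write $\eta(s)=\|f(t-s)\|_2^2$ and $F=1+\int_0^\sigma\eta$. By \eqref{fD},
\[
F\lesssim1+\tau Y(t),\qquad\int_0^s\eta\lesssim sN(t).
\]
Since $\Delta\varphi\le f$, the function $L=\log(u+\epsilon)$ satisfies $L_t\ge\Delta L-\nabla\varphi\cdot\nabla L-|f|$ for each $\epsilon>0$. We pair this with $\rho$ and put $\mu(s)^2=\int\rho\langle y\rangle^2$, to get
\begin{equation}\label{dual}
\int\rho(0)L(t)\ge-C\mu(\sigma)^2-\int_0^\sigma\sqrt\eta\,\|\rho\|_2\dd s .
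\end{equation}

\emph{Decay of $\rho$.} Using again $\Delta\varphi\le f$, and then $\|\rho\|_4^2\lesssim\|\rho\|_2\|\nabla\rho\|_2$,
\[
\frac{\rm d}{{\rm d}s}\|\rho\|_2^2\le-2\|\nabla\rho\|_2^2+\int f\rho^2\le-\|\nabla\rho\|_2^2+C\eta\|\rho\|_2^2 .
\]
Nash's inequality $\|\rho\|_2^4\lesssim\|\nabla\rho\|_2^2$ then gives
\begin{equation}\label{nash}
\|\rho(s)\|_2^2\le\frac Cs\exp\Bigl(C\int_0^s\eta\Bigr).
\end{equation}
Let $H=\int\rho\log\rho$ and $\I=\int|\nabla\rho|^2/\rho$. We have $\|\rho\|_2\lesssim\sqrt\I$ and $H'=-\I+\int\rho\Delta\varphi$. Jensen's inequality and \eqref{nash} bound $H$ from above, and comparison with a Gaussian bounds it from below. Thus
\begin{equation}\label{H}
H'\le-\tfrac12\I+C\eta,\qquad-C-2\log\mu(s)\le H(s)\le\log(1/s)+CF .
\end{equation}

\emph{The moment of $\rho$.} The conservation of mass gives
\[
\int_{B_r(y)}|\nabla\e^{\theta\Delta}u|\lesssim\min(\theta^{-1/2},r^2\theta^{-3/2}),
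\]
so $\int_{B_r(y)}|\mathcal B_\tau u|\lesssim r$ for all balls. By the theorem of Meyers and Ziemer \cite{MZ}, a measure $\nu\ge0$ on $\R^2$ with $\nu(B_r(y))\le r$ for all balls satisfies $\int|g|\dd\nu\lesssim\|\nabla g\|_1$ for smooth $g\in W^{1,1}$. We take $g=\rho\langle y\rangle$, for which $\|\nabla g\|_1\le1+\mu\sqrt\I$. By \eqref{gradphi},
\[
(\mu^2)'=4-2\int\rho\,y\cdot\nabla\varphi\lesssim\mu(1+\sqrt\I).
\]
Next we multiply the first inequality of \eqref{H} by $\sqrt s$ and integrate by parts:
\[
\Bigl(\int_0^\sigma\sqrt\I\dd s\Bigr)^2\lesssim\int_0^\sigma\sqrt s\,\I\dd s\lesssim F+\log\mu(\sigma).
\]
Hence $\mu(\sigma)\lesssim\langle x\rangle+(F+\log\mu(\sigma))^{1/2}$, and so $\mu(\sigma)^2\lesssim|x|^2+F$.

\emph{The last term of \eqref{dual}.} Let $s_1=\min(\sigma,1/N(t))$. By \eqref{nash} and a dyadic decomposition,
\[
\int_0^{s_1}\sqrt\eta\,\|\rho\|_2\dd s\lesssim\int_0^{s_1}\sqrt{\eta/s}\dd s
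\lesssim\sum_{i\ge0}\Bigl(\int_0^{2^{-i}s_1}\eta\Bigr)^{1/2}\lesssim1 .
\]
If $s_1<\sigma$, then by \eqref{H}
\[
\int_{s_1}^\sigma\sqrt\eta\,\|\rho\|_2\dd s\lesssim\int_{s_1}^\sigma(\eta+\I)\dd s\lesssim F+\log N(t)+\log\mu(\sigma).
\]
None of the constants depends on $\rho(0)$ or $\epsilon$. We let $\rho(0)\to\delta_x$ and $\epsilon\to0$ in \eqref{dual}.
\end{proof}

\subsection{Control of the dissipation}

We can now close the estimates in a window around $T_0$.

\begin{proposition}\label{prop:diss}
For each sufficiently small $\delta>0$ there are $\tau_\delta,C_\delta,c_\delta>0$ with the following property. Let $\tau<\tau_\delta$ and $J_\tau=[T_0-\delta,\min(T_\tau,T_0+\delta))$. Then
\begin{equation}\label{key}
Y+\log(2+\E)\le C_\delta\log N\qquad\text{a.e. in }J_\tau ,
\end{equation}
and, for all integers $k\ge2$,
\begin{equation}\label{levels}
\bigl|\{t\in J_\tau\colon k\le Y(t)<k+1\}\bigr|\le C_\delta\e^{-c_\delta k}.
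\end{equation}
\end{proposition}

\begin{proof}
Let $\delta\le T_0/4$. By Lemma~\ref{lem:conv}, there is $R_\delta\ge1$ such that $u_\tau(T_0-\delta)$ has mass at most $\frac12$ outside $B_{R_\delta}$ for small $\tau$. For $t\in J_\tau$ put
\[
R=R_\delta+1+\sqrt{8M\delta Y(t)} .
\]
Apply \eqref{lip} to the radial function that increases linearly from $0$ at $|x|=R_\delta$ to $1$ at $|x|=R-1$, and is constant elsewhere. This shows that $\int_{|x|\ge R-1}u(t)\le1$. By Lemma~\ref{lem:lower}, we can use Lemma~\ref{lem:ent} with $\log(1/\kappa)\lesssim R^2+\tau Y+\log N$. Combining the outcome with \eqref{Ylog} and $D\le N$, we get
\[
Y+\log(2+\E)\le C_1\bigl(R_\delta^2+(\delta+\tau)Y+\log N\bigr),
\]
where $C_1$ is independent of both $\delta$ and $\tau$. If $\delta,\tau\le1/(4C_1)$, we obtain \eqref{key}. On the interval in \eqref{levels} we then have $N\ge\e^{k/C_\delta}$ almost everywhere. So \eqref{levels} follows from \eqref{weak}, with $t_1$ the right endpoint of this interval, after a change of the constants.
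\end{proof}

\subsection{Point masses and the end of the proof}

\begin{lemma}\label{lem:atom}
Let $u(t)$, $T_0\le t\le T_1$, be a narrowly continuous curve of nonnegative measures of mass $M$, with $u(t)\in L^1$ for a.e.\ $t$. Suppose that for all $\xi\in\R^2$ and $r>0$, in the sense of distributions,
\begin{equation}\label{weakPE}
\ddt\int h_{\xi,r}\,u(t)=r^{-2}\,\V[u_{\xi,r}(t)].
\end{equation}
If $T_1>T_0$, then every atom of $u(T_0)$ has mass less than $8\pi$.
\end{lemma}

\begin{proof}
Suppose that $u(T_0)$ has an atom of mass $a\ge8\pi$, say at the origin. By continuity we can choose $\varrho,\epsilon>0$ such that, for $T_0\le t\le T_0+\epsilon$,
\[
u(t)(B_{3\varrho})\le a+1,\qquad u(t)(B_{3\varrho}\setminus B_{\varrho/2})\le1 .
\]
For $r<\varrho/2$ with $Mr^2\le\varrho^2$, consider the Lipschitz function
\[
S(t)=\max_{|\xi|\le\varrho}\int h_{\xi,r}\,u(t),\qquad S(T_0)\ge a .
\]
The right-hand side of \eqref{weakPE} is a bounded measurable function of $t$ with values in $C(\overline B_\varrho)$. At its Lebesgue points where $S$ is differentiable, hence for a.e.\ $t$, we have $r^2S'(t)=\V[u_{\xi,r}(t)]$ for any maximizer $\xi$.

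Assume $S(t)\ge a-1$. Then a maximizer satisfies $|\xi|<\varrho$, so $v=u_{\xi,r}(t)$ satisfies $\int v\nabla h=0$. Since $\min(|x|^2,|x|^{-2})\le1-h$, we also have
\[
\int\min(|x|^2,|x|^{-2})\,v\le u(t)(B_{3\varrho})-S(t)+Mr^2/\varrho^2\le3 .
\]
Lemma~\ref{lem:moment}(ii) applies, and gives $\pi r^2S'\ge S(S-8\pi)\ge-M(a-S)_+$. By Gronwall's lemma, $S\ge a$ on the whole of $[T_0,T_0+\epsilon]$. As $r$ is arbitrarily small and $\epsilon$ does not depend on $r$, none of these $u(t)$ is in $L^1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
By Lemma~\ref{lem:conv}, $\liminf T_\tau\ge T_0$. Suppose that $T_{\tau_n}>T_0+\delta$ for some $\tau_n\to0$ and some $\delta>0$, which we may take small. We use the index $n$ for the corresponding solutions, and put $T_1=T_0+\delta/2$.

\emph{Step 1: the limit.} If $Y_n(T_1)\ge k$, then $Y_n\ge k$ on a subinterval of $J_{\tau_n}$ of length $\delta/2$. By \eqref{levels}, this is impossible for large $k$. Hence $Y_n(T_1)$ is bounded, and Remark~\ref{rem:comp} provides a limit curve $u$ on $[0,T_1]$ that extends $U$.

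By \eqref{weak}, $|\{t<T_1\colon N_n>2+\Lambda\}|\le C/\Lambda$. So $\liminf_nN_n(t)<\infty$ for a.e.\ $t$, by Fatou's lemma. By \eqref{key}, $\liminf_n\E_n(t)<\infty$ for a.e.\ $t\in[T_0,T_1]$, and thus $u(t)\in L^1$ for these $t$.

\emph{Step 2: the equation.} For fixed $\xi$ and $r$, \eqref{virial} gives
\[
\ddt\int h_{\xi,r}\,u_n=r^{-2}\V[(u_n)_{\xi,r}]+e_n,\qquad e_n=\int u_n\Xi_n\cdot\nabla h_{\xi,r}.
\]
The kernels of $\V$ are bounded, and continuous outside closed null sets. By Step~1, the term with $\V$ converges for a.e.\ $t$, and boundedly. By \eqref{lip}, $e_n$ is then bounded in $L^2(T_0,T_1)$. On the set $\{N_n\le2+\Lambda\}$, \eqref{uXi} and \eqref{key} give $|e_n|\le C_\Lambda(\|f_n\|_2^{1/2}+\|f_n\|_2)$. In view of \eqref{fD}, $e_n\to0$ in measure, hence in $L^1(T_0,T_1)$. Thus \eqref{weakPE} holds, and all atoms of $u(T_0)$ have mass less than $8\pi$ by Lemma~\ref{lem:atom}.

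\emph{Step 3: the contradiction.} By Step 2 and the continuity of $u$, there are $\Gamma<8\pi$ and $r_1\in(0,1)$ such that $\int_{B_{r_1}(x)}U(t)\le\Gamma$ for all $x$ and all $t<T_0$ close to $T_0$. For the density $U(t)$ this means $\Pc\le\Pc_\Gamma+M^2\log(1/r_1)$. Letting $\tau\to0$ in \eqref{YEP}, we see that $U$ also satisfies $\E\le\Pc/4\pi+C$. By Lemma~\ref{lem:hls},
\[
\E\le\frac\Gamma{8\pi}\E+C\log(2+\E),
\]
so the entropy of $U$ is bounded up to $T_0$. We finish with the argument of \cite{JL}. The function $v=(U-k)_+$ satisfies
\[
\ddt\int v^2\le-2\int|\nabla v|^2+\int v^3+3k\int v^2+2k^2M .
\]
Moreover, $\int v^3\lesssim\|v\|_1\|\nabla v\|_2^2$ and $\|v\|_1\le\E/\log k$. For large $k$ it follows that $U$ is bounded in $L^2$, hence $\nabla K*U$ is bounded in $L^4$. By \eqref{cont}, $U$ does not blow up at $T_0$. This contradiction proves that $T_\tau\to T_0$.

\emph{Step 4: the final states.} Fix a small $\delta$. For small $\tau$ we now know that $J_\tau=[T_0-\delta,T_\tau)$. The integral of $D$ over each interval in \eqref{levels} is at most $1$. Hence, for $t_1<t_2$ in $J_\tau$,
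\[
\int_{t_1}^{t_2}\sqrt D\le\sum_k\min\bigl(t_2-t_1,C_\delta\e^{-c_\delta k}\bigr)^{1/2}.
\]
The right-hand side does not depend on $\tau$ and tends to $0$ with $t_2-t_1$. By \eqref{lip}, the curves $u_\tau$ have a common modulus of continuity up to their blowup times. By Lemma~\ref{lem:conv}, $U$ has the same modulus. So $u_\tau(T_\tau)$ and $U(T_0)$ exist. To obtain the convergence, compare them with $u_\tau(T_0-\epsilon)$ and $U(T_0-\epsilon)$, and let first $\tau\to0$ and then $\epsilon\to0$.
\end{proof}

\section{Radial solutions in higher dimensions}

We now assume $d\ge3$, and write $T_0(Au_0)$ for the lifespan of the solution of {\rm(PE)} with the datum $Au_0$.

\begin{theorem}\label{th:d}
Let $d\ge3$ and let $(u_0,\varphi_0)$ be radial and satisfy {\rm(H)}. Then
\begin{equation}\label{sand}
T_0(u_0)\le\liminf_{\tau\to0}T_\tau\le\limsup_{\tau\to0}T_\tau\le\inf_{0<A<1}T_0(Au_0).
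\end{equation}
In particular, $A\mapsto T_0(Au_0)$ is nonincreasing on $(0,\infty)$, and \eqref{conj} holds for the data $(Au_0,\varphi_0)$ whenever this function is left-continuous at $A$. The exceptional set of amplitudes is at most countable and does not depend on $\varphi_0$.
\end{theorem}

\begin{remark}
The proofs of both theorems remain valid if {\rm(PP)} starts from nonnegative data $u_{0,\tau}\to u_0$ in $\mathscr S(\R^d)$, radial if $d\ge3$. In this form the upper bound in \eqref{sand} is optimal. Indeed, by Lemma~\ref{lem:conv}, it is attained for $u_{0,\tau}=A_\tau u_0$ with $A_\tau\nearrow1$ slowly enough.
\end{remark}

\subsection{Construction of a singular continuation}

Let $r=|x|$ and
\[
m(r,t)=\int_0^ru\,s^{d-1}\dd s,\qquad\Q=\int_0^\infty m^2r^{1-d}\dd r .
\]
Up to a constant factor, $\Q$ is $\|u\|_{\dot H^{-1}}^2$. We identify $\Xi$ with its radial component, so that
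\begin{equation}\label{Xirad}
\varphi_r=-r^{1-d}m+\Xi,\qquad|\Xi|=r^{1-d}\Bigl|\int_0^rf\,s^{d-1}\dd s\Bigr|\lesssim r^{1-d/2}\|f\|_2 .
\end{equation}
Let $\chi$ be a nonincreasing cutoff equal to $1$ on $[0,R]$ and to $0$ beyond $2R$, with $|\chi'|\lesssim1/R$. An integration by parts gives
\begin{equation}\label{errrad}
\int u|\Xi|r^d\chi\dd r\lesssim\|f\|_2\int m_r\,r^{2-d/2}\chi\dd r
\lesssim\|f\|_2\int_0^{2R}m\,r^{1-d/2}\dd r\lesssim R\|f\|_2\sqrt\Q .
\end{equation}
The next lemma is a variant, uniform in $\tau$, of the inequality in \cite{Wi1}.

\begin{lemma}\label{lem:raddiss}
We have $\Q\lesssim(1+D)^{1-2/d}$. If $T_\tau>T$, then $Y(t)\lesssim(T-t)^{1-d/2}$ for $t<T$.
\end{lemma}

\begin{proof}
Multiply the identity $r^{1-d}um=-u_r+u\Xi+u(\log u-\varphi)_r$ by $r^d\chi$ and integrate. On the left we get
\[
\frac12\int(m^2)_r\,r^{2-d}\chi\dd r\ge\frac{d-2}2\int_0^Rm^2r^{1-d}\dd r .
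\]
On the right we use \eqref{errrad} and $\chi'\le0$. Since $m\lesssim1$, it follows that
\[
\Q\lesssim R^{2-d}+1+R\|f\|_2\sqrt\Q+R\sqrt D .
\]
The choice $R=(1+D)^{-1/d}$ gives the first assertion. By Lemma~\ref{lem:energy}, $Y\lesssim1+\Q$. Hence $y=t+Y$ satisfies $y'\ge cy^{d/(d-2)}$, and the second assertion follows.
\end{proof}

In terms of $w=r^{-d}m$, so that $u=rw_r+dw$, radial solutions of {\rm(PE)} satisfy
\begin{equation}\label{weq}
\mathcal N[w]:=w_t-w_{rr}-\frac{d+1}rw_r-w(rw_r+dw)=0 .
\end{equation}

\begin{lemma}\label{lem:ext}
Let $T'<\limsup_{\tau\to0}T_\tau$. There is a smooth solution $w\ge0$ of \eqref{weq} on $\{r>0,\ 0<t\le T'\}$ that corresponds to $U$ for $t<T_0$ and satisfies
\begin{equation}\label{morrey}
rw_r+dw\ge0,\qquad r^2w\le C_0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $T'<T''<T$ and $\tau_n\to0$ with $T_{\tau_n}>T$. By Lemma~\ref{lem:raddiss}, $Y_n(T'')$ and $\int_0^{T''}\Q_n$ are bounded. Let $u$ be the limit given by Remark~\ref{rem:comp}, and let $m$ be its mass function, which includes a possible atom at the origin. Then $m_n\to m$ a.e.\ and boundedly. In the equation
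\[
\partial_tm_n=\partial_r^2m_n-\frac{d-1}r\partial_rm_n+\frac{r^{1-d}}2\partial_r(m_n^2)-\Xi_n\partial_rm_n ,
\]
the last term tends to $0$ in $L^1_{\rm loc}$ for $r>0$, by \eqref{fD} and \eqref{Xirad}. So $m$ is a bounded weak solution of the equation without that term. By interior parabolic regularity, it is smooth for $r>0$. This gives \eqref{weq} and the first part of \eqref{morrey}.

For the second part we follow \cite{BKZ}. Let $h(r)=(1-r^2)_+^2$, which satisfies $\Delta h\ge-Ch$ in $\R^d$. Put $Z_n=\int h(r/R)\,\partial_rm_n\dd r$, so that $Z_n\le4R^{-2}\int_0^Rm_nr\dd r$ and $Z_n^2\le8R^{-2}\int_0^Rm_n^2r\dd r$. In $Z_n'$, the part $-r^{1-d}m_n$ of the drift contributes
\[
\frac4{R^2}\int_0^R\Bigl(1-\frac{r^2}{R^2}\Bigr)r^{2-d}m_n\partial_rm_n\dd r
\ge\frac4{R^{d+2}}\int_0^Rm_n^2\,r\dd r\ge\frac{Z_n^2}{2R^d}.
\]
By \eqref{errrad} and \eqref{fD}, the contribution of $\Xi_n$ tends to $0$ in $L^1(0,T'')$. The limit $Z$ is therefore a bounded continuous solution of
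\[
Z'\ge-CR^{-2}Z+\tfrac12R^{-d}Z^2\qquad\text{on }[0,T''].
\]
This forces $Z(t)\lesssim R^{d-2}$ whenever $t+R^2\le T''$. As $m(R/2,t)\le2Z(t)$, we obtain $r^2w\le C_0$ for small $r$ and $t\le T'$. For other $r$ this follows from $m\lesssim1$.
\end{proof}

\subsection{A subcritical supersolution}

Let $w$ be as in Lemma~\ref{lem:ext} and $u=rw_r+dw$. Fix $0<t_0<\min(T_0,T')$ and $0<r_1<\sqrt{t_0}$.

\begin{lemma}\label{lem:harn}
There is $c_1\in(0,d/2]$ such that $u\ge c_1w$ at every point with $r\le r_1$, $t_0\le t\le T'$ and $r^2w\ge d/8$.
\end{lemma}

\begin{proof}
The bounds \eqref{morrey} are scale invariant, so we can rescale to $r=1$. In $\{x\ne0\}\times[t-1,t]$ the density $u\ge0$ solves $u_t=\Delta u+\nabla\cdot(uwx)$, and $|wx|\le C_0/|x|$.

Choose $\vartheta\in(0,1)$ with $C_0\vartheta^{d-2}\le d/16$. Let $\zeta\ge0$ be a smooth cutoff equal to $1$ for $\vartheta\le|x|\le1$ and supported in $\{\vartheta/2\le|x|\le2\}$. Since $m(1,t)-m(\vartheta,t)\ge d/16$, we have $\int\zeta u(t)\ge c$. By \eqref{morrey}, $|\ddt\int\zeta u|\le C$. Hence $\int\zeta u(t-s_0)\ge c/2$ for a fixed $s_0\in(0,\frac12)$. The Harnack inequality for parabolic equations with bounded drift \cite{AS} bounds the supremum of $u(t-s_0)$ on the support of $\zeta$ by $Cu(1,t)$. Thus $u(1,t)\ge c'\ge c'w(1,t)/C_0$.
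\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:d}]
In view of Lemma~\ref{lem:conv}, it is enough to prove that $T_0(Au_0)\ge T'$ for all $0<A<1$ and $T'<\limsup T_\tau$. Let $\Lambda$ be larger than the supremum of $w$ over $\{t\le t_0\}\cup\{r\ge r_1\}$, and put
\[
\epsilon=\frac{(1-A)c_1}{2d}\le\frac14,\qquad\overline w=\min\bigl(Aw,\ A\Lambda^\epsilon w^{1-\epsilon}\bigr).
\]

\emph{Step 1: each branch is a supersolution where it equals $\overline w$.} For the first one, $\mathcal N[Aw]=A(1-A)wu\ge0$. The second one equals $\overline w$ only where $w\ge\Lambda$, and there $r<r_1$ and $t>t_0$. Write it as $\theta w$, with $\theta=A(\Lambda/w)^\epsilon\le A$. A direct computation gives
\[
\mathcal N[\theta w]=\theta w\bigl[(1-\epsilon)(1-\theta)u-\epsilon d\theta w\bigr]
+\epsilon(1-\epsilon)\theta\,\frac{(u-dw)^2}{r^2w}.
\]
If $u\ge c_1w$, the bracket is nonnegative by the choice of $\epsilon$. If $u<c_1w$, then $u<dw/2$, and $r^2w<d/8$ by Lemma~\ref{lem:harn}. In this case the last term is at least $\epsilon\theta d^2w/(8r^2)\ge\epsilon d\theta^2w^2$. In both cases $\mathcal N[\theta w]\ge0$.

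\emph{Step 2: comparison.} Let $w^A$ and $U^A$ correspond to the solution of {\rm(PE)} with the datum $Au_0$. Fix $t_1<\min(T',T_0(Au_0))$ and $L>2\sup_{t\le t_1}\|U^A(t)\|_\infty$. For $\eta>0$ put $b=\eta\e^{Lt}(1+r^{-d})$. Note that
\[
b_{rr}+\frac{d+1}rb_r=0,\qquad0\le rb_r+db\le db .
\]
We have $w^A<\overline w+b$ at $t=0$ and, uniformly for $t\le t_1$, near $r=0$ and near $r=\infty$. Suppose that equality is reached for a first time in $(0,t_1]$, and let $z$ be a branch that equals $\overline w$ at the contact point. Then $z+b-w^A$ has a zero minimum there. Since $0\le z\le w^A\le\|U^A\|_\infty/d$ at that point, Step~1 gives
\[
0\ge Lb+z(rz_r+dz)-w^AU^A=Lb-bU^A-z(rb_r+db)\ge(L-2\|U^A\|_\infty)\,b>0 ,
\]
which is absurd. Letting $\eta\to0$, we obtain $w^A\le\overline w$.

\emph{Step 3: conclusion.} By Step~2 and \eqref{morrey},
\[
|\nabla K*U^A|=rw^A\le C\min(r^{-1+2\epsilon},r^{1-d})\qquad\text{for }t<\min(T',T_0(Au_0)).
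\]
The right-hand side belongs to $L^q(\R^d)$ for some $q>d$. By \eqref{cont}, $U^A$ cannot blow up before $T'$. This proves \eqref{sand}. The remaining assertions follow by applying \eqref{sand} to the multiples of $u_0$, since a monotone function has at most countably many discontinuities.
\end{proof}

\end{document}
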